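# A short proof of the Navier–Stokes–Fourier limit of the Boltzmann–Fermi–Dirac equation for $H^{1/2}$ data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jiang, Wang and Zhou showed that every $H^{1/2}(\mathbb R^3)$ solution of the incompressible Navier–Stokes–Fourier system is, as long as it exists, a strong limit of solutions of the Boltzmann–Fermi–Dirac equation. We give a short proof, under weaker assumptions on the kinetic data. It consists of one linear estimate, one product estimate, one explicit corrector and one contraction. It uses no spectral decomposition and no stability theory for the fluid equations.

## 1. Introduction

### 1.1. The equations

The Boltzmann–Fermi–Dirac collision operator is
$$\mathcal C(F)=\iint_{\mathbb R^3\times\mathbb S^2}B\,\big[F'F_*'(1-F)(1-F_*)-FF_*(1-F')(1-F_*')\big]\,d\sigma\,dv_* .$$
Here $v',v_*'=\frac{v+v_*}2\pm\frac{|v-v_*|}2\sigma$ and $B=|v-v_*|^\gamma b(\cos\theta)$, where $\theta$ is the angle between $v-v_*$ and $\sigma$. Put $a=(1-\gamma)/2$. As in [JWZ], we treat hard spheres ($\gamma=1$, $b=1$) and the hard potentials
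$$0<\gamma<1,\qquad b=\mathbf 1_{\theta\le\pi/2}\big(\sin^{-a}\tfrac\theta2-\cos^{-a}\tfrac\theta2\big)^2 .$$

Let $\mu=(1+e^{|v|^2/2-1})^{-1}$ and $m=\sqrt{\mu(1-\mu)}\asymp e^{-|v|^2/4}$. Define a linear operator $L$ and symmetric multilinear operators $Q_2,Q_3$ by
$$m^{-1}\mathcal C(\mu+mf)=Lf+Q_2(f,f)+Q_3(f,f,f).\tag{1}$$
For $F=\mu+\varepsilon mf$, the equation $\partial_tF+\varepsilon^{-1}v\cdot\nabla_xF=\varepsilon^{-2}\mathcal C(F)$ becomes
$$\mathcal Df=\varepsilon^{-1}N(f),\qquad f(0)=f^\varepsilon_{\rm in},\tag{2}$$
where
$$\mathcal D=\partial_t+\varepsilon^{-1}v\cdot\nabla_x-\varepsilon^{-2}L,\qquad N(f)=Q_2(f,f)+\varepsilon Q_3(f,f,f).$$
Solutions are understood in the sense of distributions.

Write $\langle f,h\rangle=\int f\bar h\,dv$. Let $L^2_s$ be the space with norm $|f|_s=(\int\langle v\rangle^s|f|^2dv)^{1/2}$, and put $L^2_v=L^2_0$. Let $P$ be the orthogonal projection in $L^2_v$ onto $m\,\mathrm{span}\{1,v,|v|^2\}$, and let $P^\perp=I-P$. Since $P$ maps every $L^2_s$ boundedly into every other one,
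$$|f|_\gamma\lesssim|f|_0+|P^\perp f|_\gamma.\tag{3}$$

We need the following facts in the velocity variable. Their analogues are quoted in [JWZ] from earlier work. We prove them in Section 5.

**Lemma 1.** (a) *$L:L^2_\gamma\to L^2_{-\gamma}$ is bounded, and for $n=2,3$,*
$$|Q_n(f_1,\dots,f_n)|_{-\gamma}\lesssim\sum_i|f_i|_\gamma\prod_{j\ne i}|f_j|_0.\tag{4}$$
(b) *$L$ is symmetric, $PL=LP=0$, $PQ_n=0$, and $-\langle Lf,f\rangle\gtrsim|P^\perp f|_\gamma^2$.*

By Lax–Milgram, $L$ has a bounded inverse $L^{-1}:P^\perp L^2_{-\gamma}\to P^\perp L^2_\gamma$. Let $\chi=|v|^2/2-K_A$, where $K_A>0$ is determined by $\int\chi v_1^2m^2dv=0$. The constants of [JWZ] are
$$E_2=\int v_1^2m^2dv,\qquad C_A=\int\chi^2v_1^2(1-2\mu)m^2dv,$$
$$\nu_*=-\langle L^{-1}(v_1v_2m),v_1v_2m\rangle,\qquad\kappa_*=-\langle L^{-1}(\chi v_1m),\chi v_1m\rangle .$$
The limit system is
$$E_2(\partial_tu+u\cdot\nabla u)+\nabla p=\nu_*\Delta u,\qquad\operatorname{div}u=0,\qquad C_A(\partial_t\vartheta+u\cdot\nabla\vartheta)=\kappa_*\Delta\vartheta,\tag{5}$$
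with pressure $p=E_2(-\Delta)^{-1}\partial_i\partial_j(u_iu_j)$ and density $\rho=-\vartheta$.

### 1.2. The theorem

A hat denotes the Fourier transform in $x\in\mathbb R^3$. The Chemin–Lerner norm [CL] is
$$\|f\|_{\widetilde L^\infty_TH^s_xL^2_v}=\big\|\langle\xi\rangle^s\|\hat f(\cdot,\xi)\|_{L^\infty(0,T;L^2_v)}\big\|_{L^2_\xi}.$$

**Theorem.** *Let $\ell>3/2$ and $0<T<\infty$. Let $(u,\vartheta)\in\widetilde L^\infty_TH^{1/2}\cap L^2_TH^{3/2}$ solve (5), and put*
$$g=(u\cdot v+\vartheta\chi)m,\qquad g_{\rm in}=g(0).$$
*Suppose that*
$$\|f^\varepsilon_{\rm in}-g_{\rm in}\|_{H^{1/2}_xL^2_v}+\varepsilon^{\ell-1/2}\|f^\varepsilon_{\rm in}\|_{H^\ell_xL^2_v}\to0\qquad(\varepsilon\to0).\tag{6}$$
*Then for all small $\varepsilon$, problem (2) has exactly one solution $f^\varepsilon$ in $\widetilde L^\infty_TH^\ell_xL^2_v\cap L^2_TH^\ell_xL^2_\gamma$, and*
$$\|f^\varepsilon-g\|_{\widetilde L^\infty_TH^{1/2}_xL^2_v}+\|f^\varepsilon-g\|_{L^2_TH^{3/2}_xL^2_\gamma}\to0.\tag{7}$$

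**This contains Theorem 1.1 of [JWZ].** That theorem takes $T$ below the fluid lifespan, $3/2<\ell\le2$, $\alpha<1/4$, $\beta<1/2$, $\psi\in C_c^\infty$, and data satisfying
$$Pf^\varepsilon_{\rm in}=\psi(\varepsilon^\alpha|D_x|)g_{\rm in},\qquad\|P^\perp f^\varepsilon_{\rm in}\|_{H^{1/2}_xL^2_v}+\varepsilon^\beta\|P^\perp f^\varepsilon_{\rm in}\|_{H^\ell_xL^2_v}\to0 .$$
It is implicit there that $\alpha>0$ and $\psi(0)=1$, so that $Pf^\varepsilon_{\rm in}\to g_{\rm in}$ in $H^{1/2}_xL^2_v$. This convergence is necessary for the conclusion at $t=0$.

For every $\alpha\le1$, the multiplier $(\varepsilon\langle\xi\rangle)^{\ell-1/2}\psi(\varepsilon^\alpha|\xi|)$ is uniformly bounded and tends to $0$ pointwise. By dominated convergence, (6) therefore holds in the larger range
$$\ell>3/2,\qquad0<\alpha\le1,\qquad\beta\le\ell-\tfrac12 .$$
Since $\rho=-\vartheta$, our $g$ and $g_{\rm in}$ are those of [JWZ]. Since $T<\infty$, our solution class is the same as theirs, and (7) dominates the three norms in their conclusion.

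### 1.3. Previous results and what is new

Zakrevskiy [Z] derived (5) formally. Jiang, Xiong and Zhou [JXZ] justified the limit for hard spheres and small smooth data. For weak solutions, Sampaio [S] recently obtained the acoustic and Stokes–Fourier limits.

For the classical Boltzmann equation, Gallagher and Tristani [GT] proved strong convergence throughout the lifespan of a large fluid solution; see also Gervais and Lods [GL]. Carrapatoso, Gallagher and Tristani [CGT] reached $H^{1/2}$ data on the torus, with $\alpha<1/4$ and $\beta<1/2$. Jiang, Wang and Zhou [JWZ] adapted that argument to the present problem. To my knowledge theirs is the only proof of their theorem. It uses:

- Ellis–Pinsky expansions [EP, GL] of the eigenvalues and projectors of $L-iv\cdot\xi$, with the resulting splittings of the semigroup and the Duhamel terms;
- a modified hypocoercive inner product;
- a second family of fluid solutions with smoothed data, together with stability and propagation of regularity for (5);
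- a six-term norm, in which the nonlinear terms are estimated through a long list of cases;
- an iteration over time intervals.

The proof below needs none of these. It rests on three observations.

1. With a single Fourier weight that changes slope at $|\xi|=1/\varepsilon$, one Cauchy–Schwarz inequality bounds both the quadratic and the cubic term.
2. The dissipation of $Pf$ follows in a few lines by Fourier transform in time.
3. The first Hilbert corrector is well defined at regularity $H^{1/2}$. Truncating it gives an approximate solution directly from the given fluid solution.

The weaker hypothesis (6) is a by-product.

The individual devices have classical sources. Truncated Hilbert expansions go back to Caflisch [C] and De Masi, Esposito and Lebowitz [DEL]. Weights with a threshold at $1/\varepsilon$ appear in Danchin's work on the low Mach number limit [D]. Estimating $Pf$ by $P^\perp f$ is the principle of Guo's method [G], and the space-time Fourier transform is used as in velocity averaging [GLPS]. Ordering the frequencies in a convolution is standard and is also used in [CGT, JWZ]. The exponential time weight in Section 4 is Bielecki's.

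### 1.4. Results quoted

Besides textbook Sobolev inequalities, we use two published results.

**Lions' theorem** [LM, Chapter 3]. Let $V\subset H\subset V'$ be a Gelfand triple of separable Hilbert spaces. Let $A(t):V\to V'$ be measurable and uniformly bounded, with $\operatorname{Re}\langle A(t)f,f\rangle+C|f|_H^2\ge c|f|_V^2$ for some $c>0$. For $f_0\in H$ and $Z\in L^2_tV'$, the problem $f'+Af=Z$, $f(0)=f_0$ has a unique solution in $L^2_tV$. This solution is continuous in $H$ and satisfies the energy identity.

**Coercivity of the classical linearized Boltzmann operator** [M, Theorem 1.1]. Let $M=e^{-|v|^2/2}$, $0<\gamma\le1$ and $B=|v-v_*|^\gamma b$. Assume
$$\inf_{\sigma_1,\sigma_2\in\mathbb S^2}\int_{\mathbb S^2}\min\{b(\sigma_1\cdot\sigma),b(\sigma_2\cdot\sigma)\}\,d\sigma>0.\tag{8}$$
Then
$$\iiint BMM_*|\phi'+\phi'_*-\phi-\phi_*|^2\gtrsim\inf_{\phi_0\in\mathrm{span}\{1,v,|v|^2\}}\int|\phi-\phi_0|^2\langle v\rangle^\gamma M\,dv.\tag{9}$$

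Throughout, constants may depend on $\gamma$, $\ell$, $T$ and the fluid solution. They never depend on $\varepsilon\in(0,1]$, $t\in(0,T]$ or $\xi$.

## 2. Two estimates

Put
$$w(\xi)=\langle\xi\rangle^{1/2}\langle\varepsilon\xi\rangle^{\ell-1/2},\qquad\delta(\xi)=\varepsilon+|\xi|^{-1}.$$
With time norms taken over $(0,t)$, define
$$[f](\xi)=\|\hat f(\xi)\|_{L^\infty L^2_v}+\delta(\xi)^{-1}\|\hat f(\xi)\|_{L^2L^2_v}+\varepsilon^{-1}\|P^\perp\hat f(\xi)\|_{L^2L^2_\gamma}.$$
The norms for solutions, sources and data are
$$\|f\|_{X_t}=\|w\,[f]\|_{L^2_\xi},\qquad\|Z\|_{Y_t}=\|w\hat Z\|_{L^2_{t,\xi}L^2_{-\gamma}},\qquad\|f_0\|_w=\|w\hat f_0\|_{L^2_\xi L^2_v}.$$
For fixed $\varepsilon$, the Banach space $X_T$ is the solution class of the Theorem, with an equivalent norm.

By (3), $\|\hat f(\xi)\|_{L^2L^2_\gamma}\lesssim\min(1,\delta)[f]$. Also $\langle\xi\rangle^{3/2}\min(1,\delta)\lesssim\langle\xi\rangle^{1/2}\langle\varepsilon\xi\rangle\le w$. Hence
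$$\|f\|_{\widetilde L^\infty_TH^{1/2}_xL^2_v}+\|f\|_{L^2_TH^{3/2}_xL^2_\gamma}\lesssim\|f\|_{X_T}.\tag{10}$$

**Lemma 2 (linear estimate).** *If $\|f_0\|_w<\infty$ and $Z\in Y_t$, then $\mathcal Df=Z$, $f(0)=f_0$ has a unique solution in $X_t$. Almost every mode $\hat f(\cdot,\xi)$ is continuous in $L^2_v$, and*
$$\|f\|_{X_t}\lesssim\|f_0\|_w+\varepsilon\|Z\|_{Y_t}+\|PZ\|_{Y_t}.$$

*Proof.* Fix $\xi\ne0$ and drop the hats. The integrating factor $e^{isv\cdot\xi/\varepsilon}$ removes the transport term and is unitary on $L^2_v$ and $L^2_{\pm\gamma}$. By Lemma 1 and (3), Lions' theorem applies to the triple $L^2_\gamma\subset L^2_v\subset L^2_{-\gamma}$. It gives existence, uniqueness, continuity, and the identity
$$\tfrac12\tfrac d{ds}|f|_0^2-\varepsilon^{-2}\langle Lf,f\rangle=\operatorname{Re}\langle Z,P^\perp f\rangle+\operatorname{Re}\langle PZ,f\rangle .$$
Coercivity and Young's inequality yield
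$$\|f\|_{L^\infty L^2_v}+\varepsilon^{-1}\|P^\perp f\|_{L^2L^2_\gamma}\lesssim E:=|f_0|_0+\varepsilon\|Z\|_{L^2L^2_{-\gamma}}+\|PZ\|_{L^2L^2_{-\gamma}}.\tag{11}$$

It remains to show $\|Pf\|_{L^2L^2_v}\lesssim\delta E$. Extend $f$ and $Z$ by zero outside $[0,t]$, and let a tilde denote the Fourier transform in time. Then
$$i(\varepsilon\tau+v\cdot\xi)\tilde f=\varepsilon^{-1}LP^\perp\tilde f+\varepsilon\tilde Z+\varepsilon\big(f_0-e^{-i\tau t}f(t)\big).\tag{12}$$
For $y\in\mathbb R$ and any $h\in L^2_v$,
$$|(y+v\cdot\xi)h|_{-2}\le(|y|+|\xi|)\,|h|_0 .$$
For $h$ in the finite-dimensional space $\operatorname{Ran}P$, the reverse inequality holds up to a constant. Indeed, both sides are homogeneous, and the left side is continuous and nonzero on the compact set $|y|+|\xi|=|h|_0=1$.

Taking the norm $|\cdot|_{-2}$ in (12) therefore gives
$$|P\tilde f|_0\lesssim|P^\perp\tilde f|_0+\frac{\varepsilon^{-1}|P^\perp\tilde f|_\gamma+\varepsilon|\tilde Z|_{-\gamma}}{|\xi|}+\frac{\varepsilon E}{\varepsilon|\tau|+|\xi|}.$$
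By Plancherel's theorem and (11),
$$\|Pf\|_{L^2L^2_v}\lesssim\big(\varepsilon+|\xi|^{-1}+\sqrt{\varepsilon/|\xi|}\,\big)E\lesssim\delta E .$$
Thus $[f]\lesssim E$. Multiply by $w$ and take the $L^2_\xi$ norm. ∎

**Lemma 3 (product estimate).** *For $n=2,3$,*
$$\varepsilon^{n-2}\|Q_n(f_1,\dots,f_n)\|_{Y_t}\lesssim\prod_j\|f_j\|_{X_t}.\tag{13}$$
*If $\hat f_2,\dots,\hat f_n$ are supported in $|\xi|\le K$, then also*
$$\|Q_n(f_1,\dots,f_n)\|_{Y_t}\le C_K\|w\hat f_1\|_{L^2_{t,\xi}L^2_\gamma}\prod_{j\ge2}\|f_j\|_{L^\infty_tL^2_xL^2_\gamma}.\tag{14}$$

*Proof.* Up to a constant, the Fourier transform of $Q_n(f_1,\dots,f_n)$ is
$$\int Q_n(\hat f_1(\xi_1),\dots,\hat f_n(\xi_n))\,d\xi_2\cdots d\xi_n,\qquad\xi_1=\xi-\xi_2-\dots-\xi_n .$$
Estimate (14) follows from (4) and Young's convolution inequality, because in that case $w(\xi)\le C_Kw(\xi_1)$.

For (13), by symmetry it suffices to treat the region where $|\xi_1|=\max_j|\xi_j|$. There $w(\xi)\lesssim w(\xi_1)$. By (3) and (4), the $L^2_{-\gamma}$ norm of the integrand is at most a constant times
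$$\prod_j|\hat f_j|_0+\sum_i|P^\perp\hat f_i|_\gamma\prod_{j\ne i}|\hat f_j|_0 .$$
Take the $L^2$ norm in time, placing it on $\hat f_1$ in the first product and on $P^\perp\hat f_i$ in the others. Since $\varepsilon\le\delta$, the result is $\lesssim\delta(\xi_1)\prod_j[f_j](\xi_j)$.

With $y_j=w[f_j]$, we must therefore bound the $L^2_\xi$ norm of
$$I(\xi)=\int\delta(\xi_1)y_1(\xi_1)\prod_{j\ge2}\frac{\mathbf 1_{|\xi_j|\le|\xi_1|}}{w(\xi_j)}\,y_j(\xi_j)\,d\xi_j .$$
Because $\ell>3/2$,
$$\int_{|\zeta|\le|\xi_1|}\frac{d\zeta}{w(\zeta)^2}\lesssim\int_0^{|\xi_1|}\frac{r\,dr}{\langle\varepsilon r\rangle^{2\ell-1}}\lesssim\min(|\xi_1|,\varepsilon^{-1})^2\lesssim\delta(\xi_1)^{-2}.$$
Apply Cauchy–Schwarz in $\xi_2,\dots,\xi_n$ to separate $\prod_{j\ge2}y_j$, and then integrate in $\xi$. This gives
$$\|I\|_2^2\lesssim\prod_{j\ge2}\|y_j\|_2^2\int y_1^2\,\delta^{2-2(n-1)}\,d\xi_1\le\varepsilon^{-2(n-2)}\prod_j\|y_j\|_2^2 .\qquad∎$$

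## 3. An approximate solution

**Lemma 4 (corrector).** *There is $k\in L^2_TH^{1/2}_xL^2_\gamma$ such that $g,k\in H^1(0,T;H^{-3}_xL^2_\gamma)$ and*
$$v\cdot\nabla_xg=Lk+Q_2(g,g),\qquad P(\partial_tg+v\cdot\nabla_xk)=0.\tag{15}$$

*Proof.* Write $g=m\phi$ with $\phi=u\cdot v+\vartheta\chi$. Since $\phi$ is a collision invariant, $\mathcal C$ vanishes for small $s$ on
$$\big(1+e^{|v|^2/2-1-s\phi}\big)^{-1}=\mu+m\Big(sg+\tfrac{s^2}2(1-2\mu)m\phi^2+O_{L^2_\gamma}(s^3)\Big).$$
As in [BGL], the terms of order $s^2$ in (1) give
$$Q_2(g,g)=-\tfrac12L\big((1-2\mu)m\phi^2\big).$$
Moreover $P$ annihilates $v\cdot\nabla_xg=m(v_iv_j\partial_iu_j+\chi\,v\cdot\nabla\vartheta)$, because $\operatorname{div}u=0$ and $\int\chi v_iv_jm^2dv=0$. So the first identity in (15) holds for
$$k=L^{-1}(v\cdot\nabla_xg)+\tfrac12(1-2\mu)m\phi^2+(c_0+c\cdot v)m,$$
whatever the functions $c_0(t,x)$ and $c(t,x)$ may be.

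We test the second identity against $vm$, $\chi m$ and $|v|^2m$, which span $\operatorname{Ran}P$. Since $\nabla_vm^2=-(1-2\mu)m^2v$, integration by parts gives
$$C_A=\int\partial_{v_1}(v_1\chi^2)\,m^2dv=\int\chi^2m^2dv$$
and
$$\tfrac12\int v_iv_j(1-2\mu)m^2\phi^2dv=\tfrac12\int\partial_{v_j}(v_i\phi^2)\,m^2dv=E_2u_iu_j+\tfrac12|g|_0^2\,\delta_{ij}.$$
The moments of $g$ are thus
$$\langle g,vm\rangle=E_2u,\qquad\langle g,\chi m\rangle=C_A\vartheta,\qquad\langle g,|v|^2m\rangle=0.$$

The operator $L$ commutes with $O(3)$, and an equivariant linear map on vectors, or on traceless symmetric matrices, is a scalar. Using also parity in $v$ and the definitions of $\nu_*$, $\kappa_*$ and $C_A$, we obtain the fluxes
$$\begin{aligned}\langle k,v\otimes v\,m\rangle&=-\nu_*(\nabla u+\nabla u^{\mathsf T})+E_2\,u\otimes u+\big(\tfrac12|g|_0^2+E_2c_0\big)\mathrm{Id},\\ \langle k,v\chi m\rangle&=-\kappa_*\nabla\vartheta+C_A\vartheta u .\end{aligned}$$
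Neither depends on $c$. Choose $c_0$ so that $\frac12|g|_0^2+E_2c_0=p$, and choose $c$ so that $\langle k,v|v|^2m\rangle=0$. Then the tests against $vm$ and $\chi m$ are exactly the equations (5), and the test against $|v|^2m$ reads $0=0$. This proves (15).

For the regularity, put $U=(u,\vartheta)$. The function $k$ is a finite combination of fixed elements of $L^2_\gamma$, with coefficients linear in $\nabla U$, $U\otimes U$ and $p$. By interpolation $U\in L^4_TH^1$. Since $H^1\cdot H^1\subset H^{1/2}$, all these coefficients lie in $L^2_TH^{1/2}$. Then (5) gives $\partial_tU\in L^2_TH^{-1/2}$. Since $H^{1/2}\cdot H^{-1/2}\subset H^{-3}$, the time derivatives of the coefficients lie in $L^2_TH^{-3}$. ∎

Let $J_R$ be the Fourier multiplier $\mathbf 1_{|\xi|\le R}$.

**Lemma 5 (truncation).** *There are $G=G^\varepsilon\in X_T$ with the following properties as $\varepsilon\to0$.*

(a) *$G\to g$ in $\widetilde L^\infty_TH^{1/2}_xL^2_\gamma\cap L^2_TH^{3/2}_xL^2_\gamma$, and $\|f^\varepsilon_{\rm in}-G(0)\|_w\to0$.*

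(b) *The residual $Z=\mathcal DG-\varepsilon^{-1}N(G)$ satisfies $\varepsilon\|Z\|_{Y_T}+\|PZ\|_{Y_T}\to0$.*

(c) *$\|G\|_{X_T}$ stays bounded, and $\lim_{K\to\infty}\limsup_{\varepsilon\to0}\|G-J_KG\|_{X_T}=0$.*

*Proof.* For $1\le R\le1/\varepsilon$, put
$$g_R=J_Rg,\qquad k_R=\mathbf 1_{|v|\le R}\,J_Rk,\qquad G=g_R+\varepsilon k_R .$$
By Lemma 4, the functions $g_R$, $k_R$ and $v\cdot\nabla_xk_R$ belong to $H^1(0,T;H^s_xL^2_\gamma)\subset\widetilde L^\infty_TH^s_xL^2_\gamma$ for every $s$.

Finitely many constants $C_R$, independent of $\varepsilon$, appear below. We let $R=R(\varepsilon)\to\infty$ so slowly that $\varepsilon(R+C_R)\to0$ for each of them. Both $G$ and $Z$ have frequencies in $|\xi|\le3/\varepsilon$, where $w\asymp\langle\xi\rangle^{1/2}$.

(a) In the stated norms, $g_R\to g$ by dominated convergence, and $\varepsilon k_R=O(\varepsilon C_R)$. Likewise $G(0)\to g_{\rm in}$ in $H^{1/2}_xL^2_v$. On $|\xi|>1/\varepsilon$ we have $\hat G=0$ and $w\asymp\varepsilon^{\ell-1/2}\langle\xi\rangle^\ell$. So (6) gives $\|f^\varepsilon_{\rm in}-G(0)\|_w\to0$.

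(b) Since $Lg_R=0$,
$$\varepsilon Z=\big\{v\cdot\nabla_xg_R-Lk_R-Q_2(g_R,g_R)\big\}+\varepsilon\big\{\partial_tG+v\cdot\nabla_xk_R-Q_2(g_R+G,k_R)-Q_3(G,G,G)\big\}.$$
By the regularity just noted and (14), the second brace has $Y_T$ norm at most $C_R$.

As $R\to\infty$, we have $k_R\to k$ in $L^2_TH^{1/2}_xL^2_\gamma$ and $J_RU\to U$ in $L^2_TH^{3/2}\cap L^4_TH^1$. Hence the first brace converges in $L^2_TH^{1/2}_xL^2_{-\gamma}$ to $v\cdot\nabla_xg-Lk-Q_2(g,g)$, which is zero by (15).

The projection $P$ annihilates the first brace and all the $Q_n$ terms. The second identity in (15) then gives
$$PZ=\varepsilon P\partial_tk_R-P\big(\mathbf 1_{|v|>R}\,v\cdot\nabla_xJ_Rk\big).$$
In $Y_T$ the first term is $O(\varepsilon C_R)$. The second is $O(Re^{-R})$, because the elements of $\operatorname{Ran}P$ have Gaussian decay.

(c) Since $P^\perp g=0$ and $\delta^{-1}\le\min(|\xi|,\varepsilon^{-1})$,
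$$[G](\xi)\lesssim\Big(\|\hat g\|_{L^\infty L^2_v}+|\xi|\,\|\hat g\|_{L^2L^2_v}+\|\hat k\|_{L^2L^2_\gamma}\Big)+\varepsilon\|\hat k_R\|_{L^\infty L^2_v}.$$
The expression in parentheses is a fixed element of $L^2(\langle\xi\rangle d\xi)$, and the last term is $O(\varepsilon C_R)$ in that space. Both claims follow. ∎

## 4. Proof of the Theorem

For $f\in X_t$, let $\Phi(f)\in X_t$ solve $\mathcal D\Phi(f)=\varepsilon^{-1}N(f)$ with datum $f^\varepsilon_{\rm in}$. By Lemmas 2 and 3, $\Phi$ is well defined, and its fixed points are exactly the solutions of (2) in $X_t$. Since $PN=0$, Lemmas 2 and 5 give
$$\|\Phi(f_1)-\Phi(f_2)\|_{X_t}\lesssim\|N(f_1)-N(f_2)\|_{Y_t},\qquad\|\Phi(G)-G\|_{X_T}\to0.\tag{16}$$

**A Lipschitz bound near $G$.** The derivative of $N$ is $N'(f)h=2Q_2(h,f)+3\varepsilon Q_3(h,f,f)$. By (13), the map $f\mapsto N'(f)\in\mathcal L(X_t,Y_t)$ is Lipschitz on bounded subsets of $X_t$, uniformly in $\varepsilon$ and $t$.

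Given $\eta\in(0,1]$, use Lemma 5(c) to choose $K$ with $\|G-J_KG\|_{X_T}\le\eta$ for all small $\varepsilon$. If $\|f-G\|_{X_t}\le\eta$, then
$$\|N'(f)h\|_{Y_t}\le C\eta\|h\|_{X_t}+\|N'(J_KG)h\|_{Y_t},$$
with $C$ independent of $\eta$ and $K$. By Lemma 5(a), $G$ is bounded in $L^\infty_TL^2_xL^2_\gamma$. So (14) and (3) give
$$\|N'(J_KG)h\|_{Y_t}\le C_K\varepsilon\|h\|_{X_t}+C_K\Big(\int_0^t\|h\|_{X_s}^2\,ds\Big)^{1/2}.$$

Fix $\eta$ small, then $K$, and then take $\varepsilon$ small. Integrating $N'$ along a segment and using (16), we obtain a constant $C_1$ such that
$$\|\Phi(f_1)-\Phi(f_2)\|_{X_t}\le\tfrac14\|f_1-f_2\|_{X_t}+C_1\Big(\int_0^t\|f_1-f_2\|_{X_s}^2\,ds\Big)^{1/2}\tag{17}$$
whenever $\|f_1-G\|_{X_t}\le\eta$ and $\|f_2-G\|_{X_t}\le\eta$.

**Existence and convergence.** Put $\lambda=8C_1^2$, and equip $X_T$ with the equivalent norm
$$\|f\|_\lambda=\sup_{0<t\le T}e^{-\lambda t}\|f\|_{X_t}.$$
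By (17), $\Phi$ is $\frac12$-Lipschitz for this norm on the ball $\|f-G\|_\lambda\le\frac\eta2e^{-\lambda T}$. By (16), it maps this ball into itself when $\varepsilon$ is small. Its fixed point $f^\varepsilon$ solves (2), and
$$\|f^\varepsilon-G\|_{X_T}\le2e^{\lambda T}\|\Phi(G)-G\|_{X_T}\to0 .$$
Together with (10) and Lemma 5(a), this proves (7).

**Uniqueness.** Let $f\in X_T$ be any solution of (2), and put $y(t)=\|f-f^\varepsilon\|_{X_t}$. The Fourier modes of both solutions are continuous in time by Lemma 2. By dominated convergence, $y$ is continuous and $y(0+)=0$. As long as $y(t)\le\eta/2$, inequality (17) applies and gives $y(t)^2\le2C_1^2\int_0^ty^2$, so $y(t)=0$ by Gronwall's lemma. By continuity, $y\equiv0$ on $(0,T]$. ∎

## 5. The collision operator: proof of Lemma 1

The measure $d\Gamma=B\,d\sigma\,dv_*\,dv$ is invariant under exchanging the two particles and under exchanging primed and unprimed velocities. We also use $b\in L^1(\mathbb S^2)$ and $m'm'_*\asymp mm_*$.

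### Part (a)

The quartic terms in $\mathcal C$ cancel. For $F=mf$ this leaves
$$m^{-1}\mathcal C(F)=m^{-1}\iint B\,(F'F'_*-FF_*-F'F'_*F_*)\,d\sigma\,dv_*+f\,A[F],\tag{18}$$
where
$$A[F]=\iint B\,\big(F_*F'_*+F'(F_*-F'_*)\big)\,d\sigma\,dv_* .$$
It suffices to prove (4) for the symmetric multilinear forms associated with the terms of (18). Indeed, $L$, $Q_2$ and $Q_3$ arise from these on replacing $f$ by $\mu/m+f$, and $\mu/m\in L^2_\gamma$.

For the first three terms, test against $\varphi\in L^2_\gamma$ and apply Cauchy–Schwarz in $d\Gamma$, using
$$\int|f_1'f_{2*}'|^2d\Gamma=\int|f_1f_{2*}|^2d\Gamma\lesssim|f_1|_\gamma^2|f_2|_0^2+|f_1|_0^2|f_2|_\gamma^2,$$
$$\int m_*^2|\varphi|^2d\Gamma\lesssim|\varphi|_\gamma^2,\qquad\int m_*^2|f_{3*}\varphi|^2d\Gamma\lesssim|f_3|_0^2|\varphi|_\gamma^2 .$$

For the last term, by polarization of the quadratic form $A$, it is enough to prove
$$|A[F](v)|\lesssim\langle v\rangle^\gamma|f|_0^2 .\tag{19}$$
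We may assume $f\in C_c^\infty$. This is because each of the three products in $A$ has $L^1(m\,d\Gamma)$ norm $\lesssim\int mm_*|f|^2d\Gamma\lesssim|f|_0^2$, so (19) passes to limits in $L^2_v$.

Fix $v$ and use Carleman's coordinates
$$v'=v+r\omega,\qquad v'_*=v+s\omega',\qquad v_*=v+r\omega+s\omega',$$
where $r,s>0$ and $(\omega,\omega')$ is an orthonormal pair. Put $\varrho=|v-v_*|$, so that $r=\varrho\sin\frac\theta2$ and $s=\varrho\cos\frac\theta2$. Then
$$B\,d\sigma\,dv_*=4q\,rs\,dr\,ds\,d\omega'\,d\omega,\qquad q=B/\varrho .$$
For hard spheres $q=1$ and $a=0$. For hard potentials $q=\mathbf 1_{r\le s}(r^{-a}-s^{-a})^2$. In both cases,
$$0\le q\le r^{-2a},\qquad|q-r^{-2a}|\le2(rs)^{-a}.$$

Let $\Psi(r)=r\|F(v+r\,\cdot)\|_{L^2(\mathbb S^2)}$. Since $m(v+r\omega)\lesssim e^{-(r-|v|)^2/4}$, the function $e^{(r-|v|)^2/4}\Psi(r)$ has $L^2(0,\infty)$ norm $\lesssim|f|_0$. As $2a<1$ and $\gamma>0$, Cauchy–Schwarz gives
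$$\sup_{r_0\ge0}\int_0^\infty|r-r_0|^{-a}\Psi\,dr\lesssim|f|_0,\qquad\int_0^\infty r^{\gamma-1/2}\Psi\,dr\lesssim\langle v\rangle^\gamma|f|_0.\tag{20}$$

Split the integrand of $A$ as
$$qF_*F'_*+(q-r^{-2a})F'F_*-(q-r^{-2a})F'F'_*+r^{-2a}F'(F_*-F'_*).$$
For fixed $r$ and $s$, the points $v'$, $v'_*$, $v_*$ are uniformly distributed on the spheres about $v$ of radii $r$, $s$, $\varrho$. Apply Cauchy–Schwarz in $(\omega,\omega')$ to the first three terms. In the first, use $r\,dr=\varrho\,d\varrho$ and $r^2\ge s(\varrho-s)$. In the second, use $s\,ds=\varrho\,d\varrho$ and $s\ge\varrho-r$. Together the three terms contribute at most a constant times
$$\iint_{\varrho>r}r^{-a}(\varrho-r)^{-a}\Psi(r)\Psi(\varrho)\,d\varrho\,dr+\Big(\int r^{-a}\Psi\,dr\Big)^2\lesssim|f|_0^2,$$
by (20).

In the fourth term we keep the difference $F_*-F'_*$ together. This matters for $\gamma\le1/2$, when $r^{-2a}$ is not square integrable at $0$. Let
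$$\mathcal R(\omega,y)=\int_{z\cdot\omega=y}F(z)\,dz$$
be the Radon transform of $F$; for its use with the Boltzmann gain term see [W]. Integrating first in $(s,\omega')$, the fourth term contributes
$$4\iint r^\gamma F(v+r\omega)\big[\mathcal R(\omega,v\cdot\omega+r)-\mathcal R(\omega,v\cdot\omega)\big]\,d\omega\,dr .$$
The bracket is bounded by $r^{1/2}j(\omega)$, where $j(\omega)=\|\partial_y\mathcal R(\omega,\cdot)\|_{L^2(\mathbb R)}$. The Fourier transform of $\mathcal R(\omega,\cdot)$ is the restriction of that of $F$ to the line $\mathbb R\omega$. Plancherel's theorem in polar coordinates therefore gives $\|j\|_{L^2(\mathbb S^2)}=C|F|_0$. So this contribution is
$$\lesssim|f|_0\int_0^\infty r^{\gamma-1/2}\Psi\,dr\lesssim\langle v\rangle^\gamma|f|_0^2 .$$
This proves (19).

### Part (b)

The symmetries of $d\Gamma$ give the conservation laws $\int\mathcal C(F)\,(1,v,|v|^2)\,dv=0$. Hence $PL=0$ and $PQ_n=0$.

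Linearize $\mathcal C$ at $\mu$, using
$$\mu\mu_*(1-\mu')(1-\mu'_*)=\mu'\mu'_*(1-\mu)(1-\mu_*)=mm_*m'm'_* .$$
With $\phi=f/m$, this gives
$$Lf=\iint B\,m_*m'm'_*\,(\phi'+\phi'_*-\phi-\phi_*)\,d\sigma\,dv_* .$$
Thus $LP=0$, $L$ is symmetric, and
$$-\langle Lf,f\rangle=\tfrac14\int mm_*m'm'_*\,|\phi'+\phi'_*-\phi-\phi_*|^2\,d\Gamma .$$

The integrand is even in $\sigma$, so we may replace $b$ by its even part. That part has a positive lower bound on $\{|\cos\theta|\ge1/4\}$, a set which covers three quarters of the sphere. It therefore satisfies (8). Since $mm_*m'm'_*\asymp MM_*$ and $m^2\asymp M$, inequality (9) gives
$$-\langle Lf,f\rangle\gtrsim\inf_{h\in\operatorname{Ran}P}|f-h|_\gamma^2\gtrsim|P^\perp f|_\gamma^2 .$$
The last step holds because $P^\perp f=P^\perp(f-h)$ and $P^\perp$ is bounded on $L^2_\gamma$. ∎
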